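# The exact size of the Wald test in the multivariate and k-sample Behrens–Fisher problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Wald statistic for comparing two normal mean vectors, with arbitrary unknown covariance matrices, is stochastically dominated by Hotelling's $T^2$ with the degrees of freedom of the smaller sample. The bound is sharp at every significance level. Hsu proved this in dimension one in 1938. The multivariate results of Eaton and Olshen and of Qiu and Zhang assume proportional covariances, and the general case was left open. We also find the exact size of the Wald test for every linear hypothesis on $k$ univariate normal means with unequal variances.

## 1. The problem and previous results

Take $k$ independent samples, the $i$th of size $n_i=\nu_i+1\ge2$ from $\mathcal N_p(\mu_i,\Sigma_i)$. The $\Sigma_i$ are positive definite and otherwise unknown. Let $\bar X_i$ and $\hat\Sigma_i$ be the sample means and unbiased sample covariances, and put
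$$\nu=\min_i\nu_i,\qquad N=\sum_i\nu_i .$$
Fix $q\times p$ matrices $C_i$ such that $C=[C_1\cdots C_k]$ has rank $q$. The parameter of interest is $\theta=\sum_iC_i\mu_i$. Its estimator $\hat\theta=\sum_iC_i\bar X_i$ has true and estimated covariances
$$\Omega=\sum_i n_i^{-1}C_i\Sigma_iC_i',\qquad \hat\Omega=\sum_i n_i^{-1}C_i\hat\Sigma_iC_i' .$$
The Wald statistic is
$$Q=(\hat\theta-\theta)'\hat\Omega^{-1}(\hat\theta-\theta),$$
with $Q=\infty$ if $\hat\Omega$ is singular.

The law of $Q$ depends on the $\Sigma_i$. The problem is to find $\sup_{\Sigma_1,\dots,\Sigma_k}P(Q>c)$, the size of the test with critical value $c$. The standard procedures of James, Welch and Johansen [8, 9, 16] use approximations and have no finite-sample guarantee. Bennett's test [2] is exact, but it uses a different statistic, which depends on an arbitrary pairing of the observations.

Write $X\le_{st}Y$ if $P(X>c)\le P(Y>c)$ for all $c$. For integers $m\ge q$, let $T^2_{q,m}\sim\frac{qm}{m-q+1}F_{q,m-q+1}$ be Hotelling's variable.

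**A scalar parameter.** For $p=q=1$, the results of Hsu [7], Hájek [6] and Mickey and Brown [11] give
$$t_N^2\le_{st}Q\le_{st}t_\nu^2 .$$
Recently, Wang and Liu [15] studied the optimality of the resulting interval, and Taraldsen [14] proved that Fisher's fiducial interval is conservative. Both intervals are for a scalar parameter.

**Two multivariate samples.** Here $k=2$, $q=p$ and $C_1=-C_2=I$. Eaton and Olshen [4] proved
$$T^2_{p,N}\le_{st}Q\le_{st}T^2_{p,\nu}\tag{1}$$
for $p=2$ and proportional $\Sigma_1,\Sigma_2$, and conjectured the extension to all $p$. Qiu and Zhang [12] state (1) for all $p$, again under proportionality. They leave arbitrary covariances as an open problem, whose difficulty they expect to be "formidable" [12, §5].

The proof in [12] (arXiv version, Lemma 2) asserts that $S\mapsto P(Z'S^{-1}Z\le c)$ is concave, where $Z$ is standard normal. This is false for $p\ge3$. At $S=sI$ the function equals $P(\chi^2_p\le cs)$, which is strictly convex for $cs<p-2$. We do not rely on [12], and our arguments also supply a proof of its proportional-covariance statement.

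**One-way analysis of variance.** Here $p=1$ and the hypothesis is $\mu_1=\dots=\mu_k$. Under it, $Q$ is the Cochran–James–Welch statistic
$$Q=\min_{a\in\mathbb R}\sum_i n_i(\bar X_i-a)^2/\hat\sigma_i^2 .$$
For $k\ge3$, the best finite-sample bound we know comes from setting $a$ equal to the true mean. It is $Q\le_{st}\sum_{i=1}^k t^2_{\nu_i}$, the pivot behind Spjøtvoll's intervals [13]. This bound tends to $\chi^2_k$ in large samples, whereas $Q$ tends to $\chi^2_{k-1}$.

## 2. New results

**Theorem 1.** *Suppose $\nu\ge q$. For all covariance matrices,*
$$Q\le_{st}T^2_{q,\nu}.$$
*If $C_i$ has rank $q$ for some $i$ with $\nu_i=\nu$, then for every $c>0$,*
$$\sup_{\Sigma_1,\dots,\Sigma_k}P(Q>c)=P(T^2_{q,\nu}>c).$$

In the two-sample problem, let $n=\min(n_1,n_2)>p$. The test that rejects when
$$Q>\frac{p(n-1)}{n-p}\,F_{p,\,n-p;\,1-\alpha}$$
therefore has size exactly $\alpha$, and no smaller constant critical value is valid.

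For the next theorem let $p=1$, so that $C$ is $q\times k$. For a $q$-element set $J\subseteq\{1,\dots,k\}$, let $C_J$ be the corresponding square submatrix. Put
$$R_J=\sum_{i\in J}t^2_{\nu_i},\qquad \pi_J=\frac{(\det C_J)^2\prod_{i\in J}\sigma_i^2/n_i}{\det\Omega},$$
where the Student variables are independent. By the Cauchy–Binet formula, $\sum_J\pi_J=1$.

**Theorem 2.** *Let $p=1$. For all $\nu_i\ge1$ and $c>0$,*
$$P(Q>c)\le\sum_J\pi_J\,P(R_J>c),$$
*and*
$$\sup_{\sigma_1,\dots,\sigma_k}P(Q>c)=\max_{J:\,\det C_J\ne0}P(R_J>c).$$
*In particular, in one-way analysis of variance with $n_1\le\dots\le n_k$,*
$$\sup_{\sigma_1,\dots,\sigma_k}P(Q>c)=P\big(t^2_{\nu_1}+\dots+t^2_{\nu_{k-1}}>c\big).$$

Define the variance shares
$$\Lambda_i=n_i^{-1}\Omega^{-1/2}C_i\Sigma_iC_i'\Omega^{-1/2},\qquad\text{so that }\sum_i\Lambda_i=I .$$
For two samples, Theorem 1 can be improved when neither share is dominant. The following is the multivariate form of Hájek's inequality [6].

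**Theorem 3.** *Suppose the $\Lambda_i$ commute, as they always do when $k=2$. If $m\ge q$ is an integer and $\Lambda_i\preceq(\nu_i/m)I$ for every $i$, then $Q\le_{st}T^2_{q,m}$.*

The other half of (1) does not extend to arbitrary covariances.

**Proposition 4.** *Consider the two-sample problem with $\nu\ge p$.*

*(a) If $\Sigma_1$ and $\Sigma_2$ are proportional, then $T^2_{p,N}\le_{st}Q$.*

*(b) If $p$ is even and $\nu_1=\nu_2$, this inequality fails for some positive definite $\Sigma_1,\Sigma_2$.*

### The method

The strategy resembles that of Kaplan and Zhuo [10], who consider experiments in which the sampling and posterior distributions coincide. They read the size of a Bayesian test from the shape of its hypothesis. Symmetry makes a half-space exactly calibrated, and a convex hypothesis is compared with a supporting half-space.

We vary the *precision* of the posterior where they vary its centre. Given $\hat\Omega$, the sampling probability that the Wald test accepts equals the Gaussian posterior probability of a fixed convex hypothesis. Convexity of that hypothesis puts the probability below its tangent line in every direction of rank at most two (Lemma 5). Symmetry cancels the linear term (Lemma 6). Finitely many such comparisons then lead to an exactly calibrated test.

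Beyond standard normal theory, we use two published results. In both, $L\subset\mathbb R^q$ is an origin-symmetric convex body, and $\gamma$ is standard Gaussian measure.

- **Anderson's theorem** [1]. The probability of $L$ under $\mathcal N(0,\Sigma)$ is nonincreasing in $\Sigma$ in the positive semidefinite order.
- **The strong (B)-theorem** of Cordero-Erausquin, Fradelizi and Maurey [3]. For every symmetric matrix $M$, the function $t\mapsto\gamma(e^{tM}L)$ is log-concave. (It is usually stated for diagonal $M$, which is equivalent by rotation.)

## 3. A posterior probability that is concave in rank-two directions

Put $Z=\Omega^{-1/2}(\hat\theta-\theta)$ and $S=\Omega^{-1/2}\hat\Omega\,\Omega^{-1/2}$. Then $Z\sim\mathcal N_q(0,I)$ is independent of $S$, and
$$Q=Z'S^{-1}Z,\qquad S\overset d=\sum_{i=1}^k\frac1{\nu_i}\sum_{j=1}^{\nu_i}x_{ij}x_{ij}',\tag{2}$$
where the $x_{ij}\sim\mathcal N_q(0,\Lambda_i)$ are independent.

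For an origin-symmetric convex body $K$ and a matrix $S\succeq0$, define
$$G_K(S)=(2\pi)^{-q/2}(\det S)^{1/2}\int_Ke^{-\vartheta'S\vartheta/2}\,d\vartheta .\tag{3}$$
For $S\succ0$, this is the flat-prior posterior probability of the hypothesis $\vartheta\in K$ after a draw from $\mathcal N(\vartheta,S^{-1})$ is observed to be $0$. The function $G_K$ is continuous, takes values in $[0,1]$, and vanishes on singular matrices.

Fix $c>0$ and write $G=G_K$ for $K=\{\vartheta:|\vartheta|^2\le c\}$. Then $G$ is invariant under orthogonal conjugation. Given a nonsingular $S$, the vector $S^{-1/2}Z$ has exactly the posterior law above. Hence
$$P(Q\le c)=E\,G(S).\tag{4}$$
The right side is continuous in $(\Lambda_1,\dots,\Lambda_k)$. To see this, write $x_{ij}=\Lambda_i^{1/2}g_{ij}$ with $g_{ij}$ standard normal and use bounded convergence.

**Lemma 5.** *If $H$ is symmetric of rank at most two, then $t\mapsto G_K(S+tH)$ is concave on every interval on which $S+tH\succeq0$.*

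*Proof.* By adding $\varepsilon I$ and using continuity, it suffices to treat positive definite matrices. So let $S\succ0$ and $f(t)=G_K(S+tH)$. We must show $f''(0)\le0$.

Put $M=S^{-1/2}HS^{-1/2}$ and $L=S^{1/2}K$. A change of variables gives
$$f(t)=\det(I+tM)^{1/2}\int_Le^{-t\,z'Mz/2}\,\gamma(dz).$$
Let $z$ have the law $\gamma$ conditioned on $L$, and put $D=I-E\,zz'$. For any symmetric $M$,
$$(\log f)'(0)=\tfrac12\operatorname{tr}(MD),\qquad(\log f)''(0)=-\tfrac12\operatorname{tr}M^2+\tfrac14\operatorname{Var}(z'Mz).\tag{5}$$
Clearly $D\preceq I$. By Anderson's theorem, the first expression in (5) is nonnegative whenever $M\succeq0$. Therefore $0\preceq D\preceq I$.

Next,
$$\gamma(e^{tM}L)=(2\pi)^{-q/2}e^{t\operatorname{tr}M}\int_L\exp\big(-\tfrac12z'e^{2tM}z\big)\,dz .$$
The second derivative of its logarithm at $t=0$ is $\operatorname{Var}(z'Mz)-2E\,z'M^2z$, and this is nonpositive by the (B)-theorem. Substituting in (5) gives $(\log f)''(0)\le-\frac12\operatorname{tr}(M^2D)$. Thus
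$$\frac{4f''(0)}{f(0)}\le\big(\operatorname{tr}(MD)\big)^2-2\operatorname{tr}(M^2D).\tag{6}$$

Now write $M=\sum_{j=1}^rm_jv_jv_j'$, with $r\le2$ and the $v_j$ orthonormal. Put $d_j=v_j'Dv_j\in[0,1]$. By Cauchy–Schwarz,
$$\big(\operatorname{tr}(MD)\big)^2=\Big(\sum_jm_jd_j\Big)^2\le\Big(\sum_jd_j\Big)\Big(\sum_jm_j^2d_j\Big)\le2\operatorname{tr}(M^2D).$$
So the right side of (6) is nonpositive. ∎

The last step resembles the use of dimension in Gaussian Brunn–Minkowski inequalities [5], with the rank of $H$ in place of the dimension.

**Lemma 6.** *Let $A\succeq0$ be a random matrix and $x,y$ centred Gaussian vectors, all three independent.*

*(a) We have $E\,G(A+xx'+yy')\ge E\,G\big(A+(x+y)(x+y)'\big)$.*

*(b) Suppose $x$ and $y$ have the same law. For $a,b\ge0$ with $a+b$ fixed, $E\,G(A+a\,xx'+b\,yy')$ is a nonincreasing function of $|a-b|$.*

*Proof.* (a) Let $B=A+xx'+yy'$ and $H=xy'+yx'$. Then $H$ has rank at most two, and
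$$B\pm H=A+(x\pm y)(x\pm y)'\succeq0 .$$
Lemma 5 gives $G(B)\ge\frac12G(B+H)+\frac12G(B-H)$. The matrices $B+H$ and $B-H$ have the same law, because $y$ is symmetric. Take expectations.

(b) Let $w=(a+b)/2$. The function
$$s\mapsto E\,G\big(A+w(xx'+yy')+s(xx'-yy')\big)$$
is concave on $[-w,w]$ by Lemma 5. It is even, because $x$ and $y$ can be exchanged. Hence it is nonincreasing in $|s|$. ∎

## 4. Proof of Theorem 1

We transform the matrix in (2) by steps that never increase $E\,G$.

**Step 1: equalize the degrees of freedom.** Suppose a sample contributes $m>\nu$ terms $x_{ij}x_{ij}'$, each with weight $1/m$. Divide the weight of its last term into $m-1$ equal parts, and pass one part to each of its other terms in turn.

Each transfer goes from a term of weight at most $1/m$ to a term of weight $1/m$, so it increases the difference between the two weights. By Lemma 6(b), with $A$ the sum of all remaining terms, $E\,G$ does not increase.

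After these transfers the sample has $m-1$ terms, each of weight $1/(m-1)$. Repeating the procedure in every sample gives
$$E\,G(S)\ge E\,G\Big(\frac1\nu\sum_{j=1}^\nu\sum_{i=1}^kx_{ij}x_{ij}'\Big).$$

**Step 2: merge the samples.** For each $j$, apply Lemma 6(a) $k-1$ times to replace $\sum_ix_{ij}x_{ij}'$ by $y_jy_j'$, where $y_j=\sum_ix_{ij}$. The $y_j$ are independent and standard normal, since $\sum_i\Lambda_i=I$. By (4),
$$P(Q\le c)\ge E\,G\Big(\frac1\nu\sum_{j=1}^\nu y_jy_j'\Big)=P(T^2_{q,\nu}\le c).$$

**Sharpness.** Suppose $\nu_i=\nu$ and $C_i$ has rank $q$. Fix $\Sigma_i$ and let the other covariance matrices tend to zero. Then $\Lambda_i\to I$ and the other shares tend to zero. By continuity in (4), $P(Q\le c)\to P(T^2_{q,\nu}\le c)$. ∎

## 5. Proof of Theorem 2

We need a version of Jensen's inequality with determinantal weights. For $q=1$ it is the usual Jensen inequality. For $f=\det$ it holds with equality and is the Cauchy–Binet formula.

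**Lemma 7.** *Let $f$ be a real function on positive definite $q\times q$ matrices. Suppose $f$ is invariant under orthogonal conjugation and is concave on every segment whose direction has rank one. Let $V=\operatorname{diag}(v_1,\dots,v_k)\succ0$, and let $U$ be $k\times q$ with $U'U=I$. Then*
$$f(U'VU)\ge\sum_{|J|=q}(\det U_J)^2f(V_J),$$
*where $U_J$ consists of the rows of $U$ indexed by $J$, and $V_J=\operatorname{diag}(v_i:i\in J)$.*

*Proof.* We use induction on $k$, for all $q$ and $f$ simultaneously. The case $q=k$ follows from orthogonal invariance. The case $q=0$ is trivial, with the empty determinant equal to $1$. So assume $0<q<k$.

Relabel so that $v=v_k$ is the smallest diagonal entry, and put $\tilde V=\operatorname{diag}(v_1,\dots,v_{k-1})$. Multiplying $U$ on the right by an orthogonal matrix changes neither side of the inequality. We may therefore assume that the last row of $U$ is $(0,\dots,0,\sqrt{1-\lambda})$ for some $\lambda\in[0,1]$. Then $U=U(\lambda)$, where
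$$U(t)=\begin{pmatrix}A&\sqrt t\,b\\0&\sqrt{1-t}\end{pmatrix},\qquad0\le t\le1,$$
and the $(k-1)\times q$ matrix $B=[A\ \ b]$ has orthonormal columns. (If $\lambda=0$, take for $b$ any unit vector orthogonal to the columns of $A$. One exists because $q\le k-1$.)

Put $W=B'(\tilde V-vI)B$ and $D_t=\operatorname{diag}(1,\dots,1,\sqrt t)$. The choice of $v$ gives $W\succeq0$. Since $U(t)'U(t)=I$,
$$U(t)'VU(t)=vI+D_tWD_t .$$
This matrix has the same eigenvalues as $vI+W^{1/2}D_t^2W^{1/2}$. The latter is affine in $t$, with slope of rank at most one. Hence $t\mapsto f(U(t)'VU(t))$ is concave, and
$$f(U'VU)\ge\lambda\,f(B'\tilde VB)+(1-\lambda)\,f(A'\tilde VA\oplus v).\tag{7}$$

Apply the induction hypothesis to $f$ with the matrix $B$. Apply it also to $X\mapsto f(X\oplus v)$, which satisfies the same assumptions in dimension $q-1$, with the matrix $A$. Substituting both bounds in (7) proves the lemma, because
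$$(\det U_J)^2=\begin{cases}\lambda\,(\det B_J)^2,&k\notin J,\\(1-\lambda)\,(\det A_{J\setminus\{k\}})^2,&k\in J.\end{cases}$$
∎

*Proof of Theorem 2.* Put $\tau_i=\sigma_i/\sqrt{n_i}$ and
$$U=\operatorname{diag}(\tau_i)\,C'\Omega^{-1/2},\qquad V=\operatorname{diag}(\hat\sigma_i^2/\sigma_i^2).$$
Then $U'U=I$, $S=U'VU$ and $(\det U_J)^2=\pi_J$. The diagonal entries of $V$ are independent, with laws $\chi^2_{\nu_i}/\nu_i$.

By Lemma 5, we may apply Lemma 7 to $G$ for each value of $V$. Taking expectations gives
$$P(Q\le c)=E\,G(U'VU)\ge\sum_J\pi_J\,E\,G(V_J)=\sum_J\pi_J\,P(R_J\le c).$$
This is the first assertion. Since $\pi_J=0$ when $\det C_J=0$, it also bounds the supremum by the stated maximum.

Conversely, suppose $\det C_J\neq0$. Fix $\sigma_i$ for $i\in J$ and let the other $\sigma_i$ tend to zero. Then $\Omega$ has a positive definite limit, the rows of $U$ outside $J$ tend to zero, and $U_J$ tends to an orthogonal matrix. Hence $P(Q\le c)\to E\,G(V_J)=P(R_J\le c)$.

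In one-way analysis of variance the kernel of $C$ is spanned by $(1,\dots,1)'$, so every $J$ of size $k-1$ has $\det C_J\ne0$. The variable $t_m^2$ decreases stochastically in $m$, by Step 1 of Section 4 with $q=1$. The maximum is therefore attained by omitting a largest sample. ∎

## 6. Proof of Theorem 3

This section does not use the (B)-theorem. Taking $m=\nu$, it gives a second, independent proof of the bound in Theorem 1 for two samples.

**Lemma 8.** *Let $(\xi_0,\xi)\in\mathbb R\times\mathbb R^N$ be centred Gaussian with covariance $\Psi\preceq I$. Suppose $E|\xi|^2\ge d$ for an integer $d\ge1$. Then for every $t>0$,*
$$P(\xi_0^2>t|\xi|^2)\le P(\chi_1^2>t\chi_d^2),$$
*where the chi-squared variables are independent. No independence of $\xi_0$ and $\xi$ is assumed.*

*Proof.* Let $e$ be the first coordinate vector, and put $s=e'\Psi e\le1$. Then $\xi_0^2-t|\xi|^2\overset d=\zeta'M\zeta$, where $\zeta$ is standard normal and
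$$M=\Psi^{1/2}\big((1+t)ee'-tI\big)\Psi^{1/2}.$$
We have $-tI\preceq M\preceq\Psi^{1/2}ee'\Psi^{1/2}$. If $M$ has no positive eigenvalue, there is nothing to prove. Otherwise its eigenvalues are $a,-tb_1,\dots,-tb_N$, with $0<a\le s$ and $0\le b_j\le1$.

The Rayleigh quotient of $M$ at $\Psi^{1/2}e$, together with $\Psi^2\preceq\Psi$, gives
$$a\ge(1+t)s-t\,\frac{e'\Psi^2e}{s}\ge(1+t)s-t .$$
Thus $(s-a)/t\le1-s\le1-a$. Since $\operatorname{tr}M=s-tE|\xi|^2$, it follows that
$$\sum_jb_j=E|\xi|^2-\frac{s-a}{t}\ge d-1+a .$$

Put $w_j=\min(b_j/a,1)$. We claim that $\sum_jw_j\ge d$. Let $r$ be the number of indices with $b_j\ge a$. The claim is clear if $r\ge d$. If $r\le d-1$, then $b_j\le1$ and $a\le1$ give
$$\sum_jw_j\ge r+\frac{d-1+a-r}{a}\ge d .$$

Decrease the $w_j$, keeping them nonnegative, until their sum is $d$. Then $w$ is a convex combination of $0$–$1$ vectors with exactly $d$ ones. The distribution function of $\chi_1^2$ is concave on $[0,\infty)$, so
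$$P\Big(a\zeta_0^2\le t\sum_jb_j\zeta_j^2\Big)\ge P\Big(\zeta_0^2\le t\sum_jw_j\zeta_j^2\Big)\ge P(\chi_1^2\le t\chi^2_d).$$
∎

*Proof of Theorem 3.* Rotate so that all $\Lambda_i$ are diagonal. By (2) we may write $mS=YY'$, where $Y$ is a $q\times N$ matrix with independent centred Gaussian entries, independent of $Z$. By hypothesis, its $j$th row $y_j$ has covariance at most $I$, with trace $m$.

Let $Y_j$ consist of the first $j$ rows of $Y$. Let $P_j$ be the orthogonal projection onto $\ker Y_j$, with $P_0=I$. Let $\mathcal F_j$ be the $\sigma$-field generated by $Y_j$ and $Z_1,\dots,Z_j$. Since $I-P_{j-1}$ has rank at most $j-1$,
$$E\big[\,|P_{j-1}y_j|^2\mid\mathcal F_{j-1}\big]\ge m-j+1\ge1 .\tag{8}$$
In particular, the conditionally Gaussian vector $P_{j-1}y_j$ is almost surely nonzero. So $Y$ has full row rank.

Let $u_j$ be the minimum-norm solution of $Y_ju=(Z_1,\dots,Z_j)'$, with $u_0=0$. Then $Q=m|u_q|^2$ and $u_{j-1}\perp\ker Y_{j-1}$. Moreover,
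$$u_j=u_{j-1}+\frac{Z_j-y_j'u_{j-1}}{|P_{j-1}y_j|^2}\,P_{j-1}y_j .$$
Consequently
$$\frac{1+|u_j|^2}{1+|u_{j-1}|^2}=1+\frac{\xi_0^2}{|\xi|^2},\qquad\text{where }\ \xi_0=\frac{Z_j-y_j'u_{j-1}}{\sqrt{1+|u_{j-1}|^2}},\quad\xi=P_{j-1}y_j .$$

Condition on $\mathcal F_{j-1}$. The linear map $(Z_j,y_j)\mapsto(\xi_0,\xi)$ is a contraction, because $(1,-u_{j-1})$ is orthogonal to $\{0\}\times\ker Y_{j-1}$. Hence $(\xi_0,\xi)$ is centred Gaussian with covariance at most $I$. By (8), Lemma 8 applies with $d=m-j+1$.

The resulting bound does not depend on $\mathcal F_{j-1}$. Induction on $j$ therefore gives
$$1+\frac Qm\le_{st}\prod_{j=1}^q\Big(1+\frac{\chi^2_{1}}{\chi^2_{m-j+1}}\Big),$$
with all $2q$ chi-squared variables independent. If $Y$ is instead a standard Gaussian $q\times m$ matrix, the same calculation gives equality in law at every step. So the product has the law of $1+T^2_{q,m}/m$. ∎

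## 7. Proof of Proposition 4

(a) Under proportionality, both $\Lambda_i$ are scalar matrices. So $S\overset d=\sum_{j=1}^N\psi_jg_jg_j'$, with independent standard normal $g_j$ and nonnegative weights summing to one.

If the weights are unequal, choose one above $1/N$ and one below it. Transfer weight from the first to the second until one of them equals $1/N$. By Lemma 6(b), $E\,G$ does not decrease. After finitely many transfers all weights equal $1/N$, so $P(Q\le c)\le P(T^2_{p,N}\le c)$.

(b) Let $p=2r$ and $\nu_1=\nu_2=\nu$. By (3) and dominated convergence, for each matrix $S$ of the form (2),
$$\lim_{c\downarrow0}c^{-p/2}\,E\,G(S)=\kappa_p\,E(\det S)^{1/2},\tag{9}$$
where $\kappa_p>0$ depends only on $p$.

Let $a_j=E\sqrt{\chi_j^2}=\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)$, so that $a_ja_{j+1}=j$. The numbers $\rho_j=a_j^2/(j-\frac12)$ tend to $1$ and satisfy
$$\frac{\rho_{j+2}}{\rho_j}=\frac{2j^3+3j^2-1}{2j^3+3j^2}<1 .$$
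Hence $a_j^2>j-\frac12$ for all $j\ge1$.

Take $\Lambda_1=I_r\oplus0$ and $\Lambda_2=0\oplus I_r$. Then $S$ consists of two independent Wishart blocks, and Bartlett's decomposition gives
$$E(\det S)^{1/2}=\nu^{-r}\prod_{j=0}^{r-1}a_{\nu-j}^2 .$$
For $\Lambda_1=\Lambda_2=\frac12I$, where $Q\sim T^2_{p,2\nu}$, the corresponding value is
$$(2\nu)^{-r}\prod_{j=0}^{2r-1}a_{2\nu-j}=\nu^{-r}\prod_{j=0}^{r-1}\big(\nu-j-\tfrac12\big),$$
which is strictly smaller.

By (9), the first configuration has $P(Q\le c)>P(T^2_{p,2\nu}\le c)$ for some $c>0$. By continuity in (4), this persists for nearby positive definite shares with $\Lambda_1+\Lambda_2=I$. Such shares arise from $\Sigma_i=n_i\Lambda_i$. ∎

## 8. Scope

Theorems 1 and 2 give the smallest valid constant critical value for two multivariate samples and for every univariate linear hypothesis. They do not address data-dependent critical values such as Welch's. For one-way multivariate analysis of variance with $p\ge2$ and $k\ge3$, Theorem 1 gives a valid test when $\nu\ge(k-1)p$, but we have not determined the exact size in that case.
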